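\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\bi}{\mathbf i}
\newcommand{\1}{\mathbf 1}
\newcommand{\LD}{\textup{(D$_k$)}}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Cram\'er-type moderate deviations of all orders\\ under local dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Cram\'er-type moderate deviation theorems of every order for sums of unbounded locally dependent random variables. The error is a Lyapunov-type sum of moments of single summands, with no logarithmic factor and with the optimal power of the neighborhood size. At order two this sharpens the theorem of Liu and Zhang and extends its range, in logarithmic form, from $n^{1/6}$ to $n^{1/2}$. At higher orders it removes the boundedness assumption of Liu, Liu and Lu. The range in which our relative error vanishes cannot be enlarged by using any fixed number of further cumulants. For dependency graphs we obtain the complete Cram\'er series under Bernstein's condition. The main tool is a pointwise bound for the kernels of iterated Stein identities.

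\medskip\noindent
\emph{MSC2020:} Primary 60F10; secondary 60F05.\\
\emph{Keywords:} Stein's method, Cram\'er-type moderate deviation, local dependence, dependency graph, cumulants, Stein identity.
\end{abstract}

\section{Introduction}

A Cram\'er-type moderate deviation theorem compares a tail probability with its normal approximation on the relative scale. The model result goes back to \citet{Cr38}; see \citet[Chapter VIII]{Pe75}. If $W$ is the standardized sum of $n$ i.i.d.\ random variables with a finite exponential moment, then
\begin{equation}\label{cramer}
\frac{\IP(W>x)}{1-\Phi(x)}=\exp\Bigl(\sum_{p\ge3}\lambda_px^p\Bigr)\Bigl\{1+O\Bigl(\frac{1+x}{\sqrt n}\Bigr)\Bigr\}\quad\text{for } 0\le x=o(\sqrt n).
\end{equation}
Here $\Phi$ is the standard normal distribution function and $\lambda_p$ is a polynomial in the cumulants $\Gamma_3,\dots,\Gamma_p$ of $W$. For instance, $\lambda_3=\Gamma_3/6$ and $\lambda_4=(\Gamma_4-3\Gamma_3^2)/24$. Keeping the terms with $p\le k$ gives the \emph{expansion of order $k$}, whose relative error vanishes for $x=o(n^{(k-1)/(2k+2)})$. Order two is the plain normal approximation.

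We study such expansions for $W=\sum_{i\in\J}X_i$, where $|\J|=n$, $\E X_i=0$, $\Var W=1$ and the summands are locally dependent. Write $X_A=(X_i)_{i\in A}$. \citet{CS04} considered sets $A_i\subset B_i\subset\J$ such that
\begin{itemize}
\item[(LD1)] $X_i$ and $X_{A_i^c}$ are independent;
\item[(LD2)] $X_{A_i}$ and $X_{B_i^c}$ are independent.
\end{itemize}
Let $\kappa=\max_i|\{j:B_i\cap B_j\ne\varnothing\}|$. Assuming that $\max_i\E\exp(a_n\sum_{j\in B_i}|X_j|)\le b$ with $a_n,b\ge1$, \citet[Theorem 2.1]{LZ23} proved that
\begin{equation}\label{LZ}
\Bigl|\frac{\IP(W>x)}{1-\Phi(x)}-1\Bigr|\le C\delta_n(1+x^3),\qquad
\delta_n=\frac{\kappa^2(1+\theta_n^6)}{a_n},\qquad\theta_n=\frac{\sqrt{bn}}{a_n},
\end{equation}
for $0\le x\le ca_n^{1/3}\kappa^{-1/3}(1+\theta_n)^{-2/3}$. This has the right order in $n$, but not in the other parameters.

\citet{FK23} improved the dependence on the neighborhood size, at the price of logarithmic factors and a more restrictive dependence condition. Higher orders have been reached for \emph{bounded} summands. \citet{FLS20} obtained order three for local statistics of independent variables. \citet{LLL26} obtained order four under nested neighborhood conditions and indicated the extension to any fixed order; they left the unbounded case for future work. For bounded summands with a dependency graph, the whole series follows from the cumulant bounds of \citet{FMN16}. For the absolute error, \citet{CSZ26} improved the dependence on the neighborhood size under fourth moments, and \citet{Ja26} proved the sharp third-moment bound for dependency graphs.

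Theorem~\ref{thm:main} below gives the expansion of every order for unbounded summands. At order two, it replaces $\delta_n$ in \eqref{LZ} by $\max_i|B_i|^2\,\theta_n^2/a_n$ and needs exponential moments of single summands only. In logarithmic form it holds up to $x=c\sqrt n$ in the standard scaling. Proposition~\ref{prop:sharp} shows that the order of the expansion is limited by the order of the dependence condition. For dependency graphs there is no such limit, and Theorem~\ref{thm:graph} gives the full analogue of \eqref{cramer}. We do not treat the combinatorial central limit theorem, which is the second application in \citet{LZ23}.

Like \citet{CFS13} and \citet{LZ23}, we start from a Stein identity. As in \citet{LLL26}, we iterate it, tilt it exponentially, and compare the tilted law with a normal law whose mean and variance come from the truncated cumulant series. The new ingredient is Theorem~\ref{thm:kernel}. It bounds every kernel of the iterated identity pointwise, by an expression in which each summand is independent of the sum that accompanies it. The bound therefore survives tilting, and no truncation is needed. The absorption argument behind it, Lemma~\ref{lem:det}, is a weighted one-index relative of the inequality for adjacent pairs of \citet{Ja26}.

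Sections~\ref{sec:ld} and~\ref{sec:graph} state the results for local dependence and for dependency graphs. Section~\ref{sec:gen} states the kernel bound, which is proved in Section~\ref{sec:pgen}. Sections~\ref{sec:pld} and~\ref{sec:pgraph} prove the moderate deviation results, using two lemmas established in the appendices.

\section{Moderate deviation under local dependence}\label{sec:ld}

Fix an integer $k\ge2$ and assume that $\E|X_i|^{k+1}<\infty$ for all $i$. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $k$. We use the nested neighborhoods of \citet{Fa19}. Put $\cC_1=\J$.
\begin{itemize}
\item[\LD] For $1\le m\le k$ and each $\bi=(i_1,\dots,i_m)\in\cC_m$, there is a set $A_\bi\subset\J$ such that $(X_{i_1},\dots,X_{i_m})$ is independent of $X_{A_\bi^c}$. Here $\cC_{m+1}=\{(\bi,j):\bi\in\cC_m,\ j\in A_\bi\}$. Moreover, $i\in A_i$, and $A_\bi\subset A_{(\bi,j)}$ for $m<k$.
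\end{itemize}
The requirement $i\in A_i$ is harmless, since otherwise $X_i=0$ and $i$ can be deleted. Conditions (LD1) and (LD2) imply (D$_2$), with $A_{(i,j)}=B_i$.

Let $d$ be an integer with $|A_\bi|\le d$ for all $\bi$. To allow for indices that lie in many neighborhoods, we choose weights $\omega_i\ge1$ such that
\begin{equation}\label{weights}
\sum_{\bi\in\cC_m:\,j\in A_\bi}\omega_{i_1}\le2k\,d^m\omega_j\qquad\text{for } j\in\J,\ 1\le m\le k .
\end{equation}
This is not an additional assumption, because \emph{there are always such weights with $\sum_i\omega_i\le2n$}. Indeed, the matrix
\[
P(i,j)=\frac1{2k}\sum_{m=1}^kd^{-m}\bigl|\{\bi\in\cC_m:i_1=i,\ j\in A_\bi\}\bigr|
\]
has row sums at most $1/2$. The row vector $\omega=(1,\dots,1)\sum_{l\ge0}P^l$ thus has total mass at most $2n$ and satisfies $\omega P\le\omega$, which implies \eqref{weights}.

A graph on $\J$ is a \emph{dependency graph} if $X_S$ and $X_{S'}$ are independent whenever $S$ and $S'$ are disjoint and not joined by an edge. Suppose that its closed neighborhoods $N_i$ have size at most $D$. Then \LD{} holds for every $k$ with $A_\bi=\bigcup_lN_{i_l}$, and \emph{one may take $d=kD$ and $\omega_i=1$}. To see this, attach each entry of $(\bi,j)$ after the first to an earlier entry whose neighborhood contains it. There are $m!$ patterns of attachment, and for given $j$ each is realized by at most $D^m$ tuples.

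For $s\ge0$, define
\[
\gamma_p(s)=d^{p-1}\sum_{i\in\J}\omega_i\,\E\bigl\{|X_i|^pe^{sd|X_i|}\bigr\},\qquad
\beta(s)=\max_{i\in\J}\frac1d\sum_{j\in A_i}\E\bigl\{e^{sd|X_j|}-1\bigr\}.
\]
With $\Gamma_p$ the $p$th cumulant of $W$, let
\[
\Lambda(t)=\sum_{p=2}^k\frac{\Gamma_pt^p}{p!},\qquad q_k(x)=\frac{x^2}2+\min_{0\le t\le2x}\{\Lambda(t)-tx\}.
\]
Note that $q_2=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume \LD{} and \eqref{weights}. If $x\ge0$ satisfies $\beta(25kx)\le1$ and $(1+x)\gamma_3(25kx)\le c$, then
\begin{equation}\label{main}
\Bigl|\log\frac{\IP(W>x)}{1-\Phi(x)}-q_k(x)\Bigr|\le C\bigl\{(1+x)\gamma_3(25kx)+x^{k+1}\gamma_{k+1}(25kx)\bigr\}.
\end{equation}
\end{theorem}

Since $e^y-1\le\frac12+(3y)^pe^y$ for $y\ge0$, we have
\begin{equation}\label{betagamma}
\beta(s)\le\tfrac12+(3s)^p\gamma_p(s).
\end{equation}
Hence the condition on $\beta$ is automatic whenever the right side of \eqref{main} is small.

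\begin{corollary}\label{cor:two}
Assume \textup{(D$_2$)} and \eqref{weights}. Then $\sup_z|\IP(W\le z)-\Phi(z)|\le C\gamma_3(0)$. Moreover,
\begin{equation}\label{two}
\Bigl|\frac{\IP(W>x)}{1-\Phi(x)}-1\Bigr|\le C(1+x^3)\,d^2\sum_{i\in\J}\omega_i\,\E\bigl\{|X_i|^3e^{50xd|X_i|}\bigr\}
\end{equation}
for all $x\ge0$ such that $x^3\gamma_3(50x)\le c$.
\end{corollary}

\begin{remark}
To compare \eqref{two} with \eqref{LZ}, assume (LD1), (LD2) and only the marginal bound $\max_i\E e^{a_n|X_i|}\le b$. Take $d=\max_i|B_i|\le\kappa$ and $\sum_i\omega_i\le2n$, and put
\[
\delta_n'=\frac{d^2\theta_n^2}{a_n}=\frac{nd^2b}{a_n^3}\le\delta_n .
\]
If $x^3\delta_n'\le c$, then $100xd\le a_n$ because $d\le n$, and so $\gamma_3(50x)\le C\delta_n'$. Thus \eqref{LZ} holds with $\delta_n'$ in place of $\delta_n$ for all $x\ge0$ with $x^3\delta_n'\le c$. For larger $x$ the right side of \eqref{LZ} exceeds a positive constant, and we make no comparison there. For an $m$-dependent sequence with summands of size $n^{-1/2}$, $\delta_n$ is of order $m^9n^{-1/2}$, whereas \eqref{two} gives $m^2n^{-1/2}$.
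\end{remark}

\begin{remark}
The factor $d^2$ is optimal. Split each of $n/d$ i.i.d.\ variables into $d$ equal summands, and take $\omega_i=1$. Then $\gamma_3$ is exactly the Lyapunov sum of the independent variables, and \eqref{two} has the classical order $(1+x^3)\sqrt{d/n}$, which is attained. For independent summands, a bound of the form \eqref{two} is in \citet{CFS13}. For dependency graphs, the first assertion of Corollary~\ref{cor:two} is due to \citet{Ja26}.
\end{remark}

Under a uniform exponential moment, Theorem~\ref{thm:main} takes the classical form. The coefficients $\lambda_3,\dots,\lambda_k$ of \eqref{cramer} are the Taylor coefficients of $q_k$ at zero.

\begin{corollary}\label{cor:exp}
Assume \LD{} and $\max_i\E e^{|X_i|/\tau}\le2$, and let $\delta=nd^2\tau^3$. If $x\ge0$ and $(1+x)\delta\le c$, then
\[
\Bigl|\log\frac{\IP(W>x)}{1-\Phi(x)}-\sum_{p=3}^k\lambda_px^p\Bigr|\le C\bigl\{(1+x)\delta+x^{k+1}\delta^{k-1}\bigr\}.
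\]
In particular, this holds for $m$-dependent random fields on $\mathbb Z^r$, with $d=k(2m+1)^r$.
\end{corollary}

\begin{remark}
Theorem 3.1 of \citet{LLL26} treats the case $k=4$ and $|X_i|\le\tau$, in a range contained in $x\le c\delta^{-3/5}$. Its error bound includes both terms above. Corollary~\ref{cor:exp} therefore contains that theorem, under the same dependence condition and without boundedness.
\end{remark}

If $d$ is fixed and $\tau\asymp n^{-1/2}$, the error in Corollary~\ref{cor:exp} vanishes for $x=o(n^{(k-1)/(2k+2)})$. In the independent case one can go further by using more cumulants. Under \LD{} this is impossible.

\begin{proposition}\label{prop:sharp}
Let $k\ge2$ and $r\ge1$, and let $n\to\infty$ through multiples of $k+1$. There are $y>0$ and two sequences of centered fields with $|X_i|=n^{-1/2}$, satisfying \LD{} with $d=k+1$, whose sums $W_n$ and $\widetilde W_n$ have variance one and the same first $r$ moments, while
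\[
\lim_{n\to\infty}\frac{\IP(W_n>x_n)}{\IP(\widetilde W_n>x_n)}\ne1\qquad\text{for } x_n=y\,n^{(k-1)/(2k+2)} .
\]
For $k=2$, both fields also satisfy \textup{(LD1)} and \textup{(LD2)} with $\kappa=3$.
\end{proposition}

\section{Moderate deviation for dependency graphs}\label{sec:graph}

Suppose that the field has a dependency graph whose closed neighborhoods have size at most $D$. We impose Bernstein's condition in the form
\begin{equation}\label{bern}
\E|X_i|^p\le p!\,\tau^{p-2}v_i\quad\text{for all integers } p\ge2,\qquad\text{where } 0\le v_i\le\tau^2 .
\end{equation}
It holds with $v_i=\tau^2$ if $\E e^{|X_i|/\tau}\le2$. Let $M(t)=\E e^{tW}$. The sum of the complete Cram\'er series is
\[
q_\infty(x)=\frac{x^2}2+\min_{0\le t\le2x}\{\log M(t)-tx\}.
\]

\begin{theorem}\label{thm:graph}
Assume \eqref{bern} and let $\delta=D^2\tau\sum_iv_i$. Then
\begin{equation}\label{cum}
|\Gamma_p|\le p!\,(128e)^pD^{p-1}\tau^{p-2}\sum_{i\in\J}v_i\qquad\text{for all } p\ge2 .
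\end{equation}
Moreover, with absolute constants, for $x\ge0$ such that $(1+x)\delta\le c$,
\begin{equation}\label{full}
\frac{\IP(W>x)}{1-\Phi(x)}=e^{q_\infty(x)}\bigl\{1+O\bigl((1+x)\delta\bigr)\bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
For $m$-dependent sequences and fields, see \citet{He82,He90}. For bounded summands, a cumulant bound with the factor $D^{p-1}$ is due to \citet{FMN16}. Inserting the moments \eqref{bern} into a bound of that type produces $(p!)^2$, which is too large for \eqref{full}. The point of \eqref{cum} is to have a single factorial together with $D^{p-1}$ for unbounded summands. The passage from such a bound to \eqref{full} is classical; see \citet{DJS22}.
\end{remark}

\section{A general theorem on Stein identities}\label{sec:gen}

In this section and the next, the variance of $W$ is arbitrary. Put
\[
\xi_i=d|X_i|,\qquad\mu_i=\frac{\omega_i}d,\qquad T_\bi=\sum_{j\in A_\bi}|X_j|,\qquad W^{(i)}=\sum_{j\notin A_i}X_j,\qquad B=4k+2,
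\]
so that $\gamma_p(s)=\sum_i\mu_i\E\{\xi_i^pe^{s\xi_i}\}$. Let $W'$ be a copy of $W$ independent of the field. Both $W^{(i)}$ and $W'$ are independent of $\xi_i$. For $t\ge0$, let $\mathcal G_t$ be the class of locally absolutely continuous functions $g$ for which $e^{-t|y|}(|g(y)|+|g'(y)|)$ is bounded.

\begin{theorem}\label{thm:kernel}
Assume \LD{} and \eqref{weights}. There are functions $K_1,\dots,K_k$ on $\mathbb R$ with
\begin{equation}\label{Kbound}
|K_m(y)|\le C\sum_{i\in\J}\mu_i\,\E\Bigl[\xi_i^m\bigl\{\1(|y-W^{(i)}|\le B\xi_i)+\1(|y-W'|\le B\xi_i)\bigr\}\Bigr]
\end{equation}
such that, whenever $t\ge0$, $\max_i\E e^{3t\xi_i}<\infty$ and $g\in\mathcal G_t$,
\begin{align}
\E\{Wg(W)\}&=\int g'K_1,\label{id1}\\
\int gK_m&=\frac{\Gamma_{m+1}}{m!}\,\E g(W)+\int g'K_{m+1}\qquad\text{for } 1\le m<k.\label{id2}
\end{align}
In particular, $|\Gamma_p|\le C\gamma_p(0)$ for $2\le p\le k$.
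\end{theorem}

\begin{remark}
Cumulant expansions of $\E\{Wg(W)\}$ go back to \citet{Ba86}. For local dependence they appear in \citet{Fa19}, \citet{LA23} and \citet{LLL26}. What we add is the bound \eqref{Kbound}.
\end{remark}

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:pgen}

\subsection{Preliminary lemmas}

The first lemma is deterministic, so the function $\psi$ in it may depend on the outcome.

\begin{lemma}\label{lem:det}
Let $\psi:[0,\infty)\to[0,\infty)$ be convex with $\psi(0)=0$, and let $\Sigma=\sum_j\mu_j\psi(\xi_j)$. For $1\le l\le m\le k$,
\begin{gather}
\psi(T_\bi)\le\frac1d\sum_{j\in A_\bi}\psi(\xi_j)\qquad\text{for } \bi\in\cC_m,\label{jensen}\\
d^{-m}\sum_{\bi\in\cC_m}\psi(T_\bi)\le2k\Sigma,\qquad d^{-m}\sum_{\bi\in\cC_m}\psi(\xi_{i_l})\le2k\Sigma,\label{count}\\
\Sigma\le2\sum_{i\in\J}\mu_i\psi(\xi_i)\1(T_i\le4k\xi_i).\label{absorb}
\end{gather}
\end{lemma}

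\begin{lemma}\label{lem:int}
If $s\ge0$ and $\max_i\E e^{2s\xi_i}<\infty$, then $\E\exp(s\sum_i|X_i|)<\infty$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:kernel}}

All expectations below converge absolutely. This follows from Lemma~\ref{lem:int} with $s=3t/2$ if $t>0$, and from $\E|X_i|^{k+1}<\infty$ if $t=0$.

\medskip\noindent\emph{Step 1. The identities.}
Let $X^{(0)}=X$ be the field, let $X^{(1)},\dots,X^{(k)}$ be copies of it, and let $U_1,\dots,U_k$ be uniform on $[0,1]$, all mutually independent. For $1\le m\le k+1$, call a functional \emph{elementary of order $m$} if it has the form
\[
L(g)=\sum_{\bi\in\cC_m}\E\{\zeta_\bi\,g(W_\bi)\},\qquad
\zeta_\bi=e_\bi\prod_{l=1}^mX_{i_l}^{(r_l)},\qquad W_\bi=\sum_{j\in\J}a_{\bi,j}X_j .
\]
Here $r_l\in\{0,\dots,m-1\}$, and $e_\bi\in[-1,1]$ and $a_{\bi,j}\in[0,1]$ are functions of $U_1,\dots,U_{m-1}$. We also require $a_{\bi,j}=1$ for $j\notin A_{(i_1,\dots,i_{m-1})}$, and for all $j$ when $m=1$.

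Let $L$ be elementary of order $m\le k$. Put $V_\bi=\sum_{j\notin A_\bi}X_j$, and let $\zeta_\bi'$ be $\zeta_\bi$ with $X^{(0)}$ replaced by $X^{(m)}$. By \LD, $\zeta_\bi$ is independent of $V_\bi$. The variable $\zeta'_\bi$ has the same law as $\zeta_\bi$ and is independent of $X$. Therefore
\begin{equation}\label{step}
L(g)-L(1)\E g(W)=\sum_{\bi\in\cC_m}\E\bigl[\zeta_\bi\{g(W_\bi)-g(V_\bi)\}-\zeta_\bi'\{g(W)-g(V_\bi)\}\bigr].
\end{equation}
The neighborhoods are nested, so $W_\bi-V_\bi=\sum_{j\in A_\bi}a_{\bi,j}X_j$. Hence \eqref{step} equals $L^+(g')+L^-(g')$, where
\begin{align*}
L^+(h)&=\sum_{(\bi,j)\in\cC_{m+1}}\E\bigl\{\zeta_\bi a_{\bi,j}X_j\,h(V_\bi+U_m(W_\bi-V_\bi))\bigr\},\\
L^-(h)&=-\sum_{(\bi,j)\in\cC_{m+1}}\E\bigl\{\zeta_\bi'X_j\,h(V_\bi+U_m(W-V_\bi))\bigr\}.
\end{align*}
Both are elementary of order $m+1$. Let $\chi(y;a,b)=\1(a\le y<b)-\1(b\le y<a)$. Integrating out $U_m$ gives $L^+(h)+L^-(h)=\int hK^L$, with
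\[
K^L(y)=\sum_{\bi\in\cC_m}\E\bigl\{\zeta_\bi\chi(y;V_\bi,W_\bi)-\zeta_\bi'\chi(y;V_\bi,W)\bigr\}.
\]

The functional $L_1(g)=\E\{Wg(W)\}$ is elementary of order one, and $L_1(1)=0$. Suppose that $L_m$ is a sum of $2^{m-1}$ elementary functionals $L$ of order $m\le k$. Let $L_{m+1}$ be the sum of the corresponding $L^++L^-$, and let $K_m$ be the sum of the corresponding $K^L$. Then
\[
L_m(g)=L_m(1)\E g(W)+L_{m+1}(g'),\qquad L_{m+1}(h)=\int hK_m .
\]
Iterating with $g(y)=e^{\mathrm isy}$ gives, as $s\to0$,
\[
\frac{\E\{We^{\mathrm isW}\}}{\E e^{\mathrm isW}}=\sum_{m=2}^kL_m(1)(\mathrm is)^{m-1}+O(|s|^k),
\]
where the implied constant may depend on the field. By the definition of cumulants, $L_m(1)=\Gamma_m/(m-1)!$. This proves \eqref{id1} and \eqref{id2}.

\medskip\noindent\emph{Step 2. The kernel bound.}
Fix $y$ and an elementary functional $L$ of order $m\le k$. Define the random functions
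\[
\varphi(r)=r^m\1(|y-W|\le r),\qquad\psi(r)=\int_0^{2r}\frac{\varphi(u)}u\,du .
\]
Since $\varphi(u)/u$ is nondecreasing, $\psi$ is convex and $\varphi(r)\le\psi(r)\le\varphi(2r)$.

Both $V_\bi$ and $W_\bi$ lie within $T_\bi$ of $W$, so the factors $\chi$ in $K^L(y)$ vanish unless $|y-W|\le T_\bi$. Write $\xi_j^{(r)}=d|X_j^{(r)}|$. Considering the largest of $T_\bi,\xi_{i_1}^{(r_1)},\dots,\xi_{i_m}^{(r_m)}$, we get
\[
|\zeta_\bi|\,\1(|y-W|\le T_\bi)\le d^{-m}\Bigl\{\psi(T_\bi)+\sum_{l=1}^m\psi\bigl(\xi_{i_l}^{(r_l)}\bigr)\Bigr\}.
\]
The analogous bound holds for $\zeta_\bi'$. By \eqref{count}, applied to the field and to its copies,
\[
|K^L(y)|\le C\sum_i\mu_i\,\E\bigl\{\psi(\xi_i)+\psi(\xi_i^{(1)})\bigr\}.
\]
For the second term, $\E\psi(\xi_i^{(1)})\le2^m\E\{\xi_i^m\1(|y-W'|\le2\xi_i)\}$. For the first, we apply \eqref{absorb} before taking expectations. Since $|W-W^{(i)}|\le T_i$,
\[
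\psi(\xi_i)\1(T_i\le4k\xi_i)\le2^m\xi_i^m\,\1\bigl(|y-W^{(i)}|\le(4k+2)\xi_i\bigr).
\]
This proves \eqref{Kbound}. Finally, \eqref{id2} with $g=1$ gives $|\Gamma_{m+1}|\le m!\int|K_m|\le C\gamma_{m+1}(0)$. \qed

\subsection{Proofs of Lemmas \ref{lem:det} and \ref{lem:int}}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
We have $T_\bi=d^{-1}\sum_{j\in A_\bi}\xi_j$, $|A_\bi|\le d$ and $\psi(0)=0$, so \eqref{jensen} is Jensen's inequality.

By \eqref{weights} and $\omega_i\ge1$, at most $2kd^m\omega_j$ tuples $\bi\in\cC_m$ have $j\in A_\bi$. Apply this to the first $l-1$ entries, and note that each entry after the $l$th has at most $d$ possible values. It follows that at most $2kd^{m-1}\omega_j$ tuples have $i_l=j$; for $l=1$ this is immediate. These two counts and \eqref{jensen} give \eqref{count}.

If $T_i>4k\xi_i$, then $\psi(\xi_i)\le\psi(T_i)/(4k)$ by convexity. Hence, by \eqref{jensen} and by \eqref{weights} with $m=1$,
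\[
\sum_i\mu_i\psi(\xi_i)\1(T_i>4k\xi_i)\le\frac1{4kd}\sum_j\psi(\xi_j)\sum_{i:\,j\in A_i}\mu_i\le\frac\Sigma2 .
\]
This is \eqref{absorb}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
Join $i\ne j$ if $j\in A_i$ or $i\in A_j$. A nonempty set $S$ spans at most $(d-1)|S|$ edges, so it contains a vertex with fewer than $2d$ neighbors in $S$. By induction, the graph has a proper coloring with $2d$ colors. Within a color class, each variable is independent of the family of the others, so the variables are mutually independent. H\"older's inequality over the classes gives $\E\exp(s\sum_i|X_i|)\le\prod_i(\E e^{2s\xi_i})^{1/(2d)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pld}

\subsection{A preliminary lemma}

Let $\IP_t$ be the probability measure with density $e^{tW}/M(t)$, and let $\E_t$ be its expectation. Write $\Phi_{a,v}$ for the $N(a,v)$ distribution function. The next lemma is proved in Appendix~\ref{app:A}.

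\begin{lemma}\label{lem:tilt}
Assume \LD, \eqref{weights} and $\Var W=1$. There are $c_0>0$ and $C_1\ge1$, depending only on $k$, with the following property. If $t\ge0$, $\beta(6kt)\le1$, $(1+t)\gamma_3(6kt)\le c_0$ and $\eta\ge\gamma_3(6kt)+t^k\gamma_{k+1}(6kt)$, then
\begin{align}
|\Lambda''(t)-1|&\le C_1t\gamma_3(6kt)\le\tfrac12,\label{t1}\\
|\log M(t)-\Lambda(t)|&\le C_1t\eta,\label{t2}\\
\E_t|W-\Lambda'(t)|&\le C_1(1+\eta),\label{t3}\\
\sup_z\bigl|\IP_t(W\le z)-\Phi_{\Lambda'(t),\Lambda''(t)}(z)\bigr|&\le C_1\eta.\label{t4}
\end{align}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:cm}

In this proof $c$ is the constant in the statement, and it is chosen last. Put $\gamma=\gamma_3(25kx)$ and $\eta=\gamma+(4x)^k\gamma_{k+1}(24kx)$. If $4c\le c_0$, then Lemma~\ref{lem:tilt} applies with this $\eta$ throughout $[0,4x]$. From $(x\xi_i)^{k-2}\le(k-2)!\,e^{x\xi_i}$ we get
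\begin{equation}\label{etasmall}
\eta\le C(1+x^2)\gamma\le Cc(1+x).
\end{equation}
It suffices to bound the left side of \eqref{main} by $C(1+x)\eta$. This is clear for $x\ge1$, and it follows from the first inequality in \eqref{etasmall} for $x\le1$.

\medskip\noindent\emph{Step 1. Change of measure.}
By \eqref{t1}, $\Lambda''\in[\frac12,\frac32]$ on $[0,4x]$. So there is a unique $t\in[0,2x]$ with $\Lambda'(t)=x$, and it minimizes $\Lambda(s)-sx$ over $s\in[0,4x]$. Put $v=\Lambda''(t)$. Again by \eqref{t1},
\begin{equation}\label{saddle}
|t-x|+|t\sqrt v-x|\le Cx^2\gamma\le x/2 .
\end{equation}
Let $\rho(u)=e^{u^2/2}(1-\Phi(u))$. The standard bounds on Mills' ratio give, for $u>0$,
\[
\frac1{\sqrt{2\pi}(1+u)}\le\rho(u)\le\frac1u,\qquad|(\log\rho)'(u)|\le\frac1u .
\]
The function $w\mapsto e^{-t(w-x)}\1(w>x)$ has total variation at most $2$, and its integral against $N(x,v)$ is $\rho(t\sqrt v)$. By \eqref{t4} and \eqref{saddle},
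\[
\E_t\bigl\{e^{-t(W-x)}\1(W>x)\bigr\}=\rho(t\sqrt v)+O(\eta)=\rho(x)\bigl\{1+O((1+x)\eta)\bigr\}.
\]
The left side equals $e^{tx}\,\IP(W>x)/M(t)$. Hence, by \eqref{t2},
\begin{equation}\label{ratio}
\frac{\IP(W>x)}{1-\Phi(x)}=e^{q_k(x)+O(x\eta)}\bigl\{1+O((1+x)\eta)\bigr\}.
\end{equation}
This gives the required upper bound in all cases. It gives the lower bound when $(1+x)\eta\le c_1$, for a suitable $c_1=c_1(k)\in(0,1)$.

\medskip\noindent\emph{Step 2. The lower bound when $(1+x)\eta>c_1$.}
If $c$ is small, \eqref{etasmall} forces $x\ge1$, and so $x\eta\ge c_1/2$. Let $y=34C_1^2\eta$. By \eqref{etasmall}, $y\le x$ for small $c$. Thus there is $s\in[0,4x]$ with $\Lambda'(s)=x+y$.

The law $N(x+y,\Lambda''(s))$ gives mass at least $\frac14\min(y,1)$ to $I=(x,x+2y]$. If $\eta\le1/(16C_1)$, then $\min(y,1)\ge16C_1\eta$, and \eqref{t4} yields
\[
\IP_s(W\in I)\ge4C_1\eta-2C_1\eta\ge\eta .
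\]
If $\eta>1/(16C_1)$, then \eqref{t3} and Markov's inequality yield $\IP_s(W\notin I)\le C_1(1+\eta)/y\le\frac12$. In both cases $\IP_s(W\in I)\ge c_1/(2x)\ge c_1\rho(x)/2$. By \eqref{t2} and the minimality of $t$,
\[
\IP(W>x)\ge M(s)e^{-s(x+2y)}\,\IP_s(W\in I)\ge\frac{c_1}2\,e^{q_k(x)-Cx\eta}\,(1-\Phi(x)).
\]
Since $x\eta\ge c_1/2$, the factor $c_1/2$ is at least $e^{-Cx\eta}$. This proves the theorem. \qed

\subsection{Proofs of Corollaries \ref{cor:two} and \ref{cor:exp}}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The first assertion is \eqref{t4} with $t=0$ if $\gamma_3(0)\le c_0$, and it is trivial otherwise. For the second, put $\gamma=\gamma_3(50x)$, and let $c'$ be the constant $c$ of Theorem~\ref{thm:main}. Take $c\le c'/2$ so small that \eqref{betagamma} gives $\beta(50x)\le1$. If $(1+x)\gamma\le c'$, then \eqref{main} applies and its right side is bounded, which gives \eqref{two}. Otherwise $x\le1$ and $\gamma\ge c'/2$, and \eqref{two} is trivial.
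\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Choose weights with $\sum_i\omega_i\le2n$. We have
\[
1=\sum_i\sum_{j\in A_i}\E\{X_iX_j\}\le2nd\tau^2,
\]
so $d\tau\le2\delta$. For small $c$ this gives $25kxd\le1/(2\tau)$. Hence $\beta(25kx)\le1$ and
\[
\gamma_p(25kx)\le Cnd^{p-1}\tau^p\le C\delta^{p-2}\qquad\text{for } 3\le p\le k+1 .
\]
Theorem~\ref{thm:main} now gives the claim with $q_k(x)$ in place of its Taylor polynomial.

By Theorem~\ref{thm:kernel}, $|\Gamma_p|\le C\delta^{p-2}$ for $3\le p\le k$. So the polynomial $\delta^2\Lambda(u/\delta)=u^2/2+\cdots$ has coefficients bounded by $C$. Its derivative therefore has an analytic inverse on a disc about zero whose radius depends only on $k$. On that disc, $\delta^2q_k(u/\delta)$ extends to an analytic function bounded by $C$. Cauchy's estimate gives $|q_k(x)-\sum_{p=3}^k\lambda_px^p|\le C\delta^{-2}(\delta x)^{k+1}$.
\end{proof}

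\section{Proof of Theorem \ref{thm:graph}}\label{sec:pgraph}

\subsection{A preliminary lemma}

The next lemma is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:zero}
Under the assumptions of Theorem~\ref{thm:graph}, let $R=(128eD\tau)^{-1}$. On the complex disc $|z|\le R$, the function $M(z)=\E e^{zW}$ is analytic and has no zeros, and $|\log M(z)|\le\sum_iv_i/(D\tau^2)$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:graph}}

Lemma~\ref{lem:zero} and Cauchy's estimate give \eqref{cum}. The bound in the lemma equals $(128e)^3\delta R^3$, so we also have $|(\log M)'''(z)|\le C\delta$ for $|z|\le R/2$. Furthermore, $1\le D\sum_i\E X_i^2\le2D\sum_iv_i$, whence $R\ge1/(256e\delta)$.

Let $0\le t\le4x$, $a=(\log M)'(t)$ and $v=(\log M)''(t)$. For small $c$ we have $|v-1|\le Ct\delta\le\frac12$. For real $s$ with $|s|\le c/\delta$, Taylor's formula gives
\[
\log\E_te^{\mathrm is(W-a)}=-vs^2/2+O(\delta|s|^3),
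\]
and hence
\[
\bigl|\E_te^{\mathrm is(W-a)}-e^{-vs^2/2}\bigr|\le C\delta|s|^3e^{-s^2/8}.
\]
Esseen's smoothing inequality now yields $\sup_z|\IP_t(W\le z)-\Phi_{a,v}(z)|\le C\delta$. Thus \eqref{t1}, \eqref{t2} and \eqref{t4} hold with $\log M$ in place of $\Lambda$, and with $\delta$ in place of $\gamma_3$ and $\eta$. Step~1 of Section~\ref{sec:cm} uses only these three estimates, and \eqref{ratio} becomes \eqref{full}. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Let $\Xi$ be a random variable in $[-1,1]$, and split $\J$ into blocks of size $k+1$. Given $\Xi=a$, attach independent sign vectors to the blocks, each with mass function $2^{-k-1}(1+a\varepsilon_1\cdots\varepsilon_{k+1})$. Put $X_i=\varepsilon_i/\sqrt n$.

Given $\Xi$, any $k$ distinct signs of a block are independent and uniform. They are therefore jointly independent of $\Xi$ and the other blocks. So $\Var W=1$, and \LD{} holds with $A_\bi$ the block of $i_1$. For $k=2$, (LD1) and (LD2) hold with $B_i$ the block of $i$ and $A_i$ any two-element subset of it containing $i$.

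Given $\Xi=a$, the blocks are the components of a dependency graph. Theorem~\ref{thm:graph} applies with $\tau=n^{-1/2}$, $v_i=\tau^2$ and $\delta=(k+1)^2n^{-1/2}$, and $(1+x_n)\delta\to0$. The conditional cumulant generating function is
\[
\Lambda_a(t)=n\log\cosh\frac t{\sqrt n}+\frac n{k+1}\log\Bigl(1+a\tanh^{k+1}\frac t{\sqrt n}\Bigr).
\]
By \eqref{saddle}, the minimizer $t_a$ of $\Lambda_a(t)-tx_n$ is $x_n(1+o(1))$, uniformly in $a$. The minimum value for $a$ minus the minimum value for $0$ lies between $(\Lambda_a-\Lambda_0)(t_a)$ and $(\Lambda_a-\Lambda_0)(t_0)$. Both tend to $ay^{k+1}/(k+1)$, uniformly in $a$. Let $p_n$ be the tail probability at $x_n$ when $a=0$. Then \eqref{full} gives
\[
\frac{\IP(W>x_n)}{p_n}\longrightarrow\E\exp\Bigl(\frac{y^{k+1}\,\Xi}{k+1}\Bigr).
\]

Now take for $\Xi$ two different laws with the same first $r$ moments, such as the uniform law and a Gauss quadrature rule for it. Since $\E(W^p\mid\Xi)$ is a polynomial in $\Xi$ of degree at most $p$, the two sums have the same first $r$ moments. The moment generating functions of the two laws differ at some positive point, which determines $y$. \qed

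\appendix

\section{Proof of Lemma \ref{lem:tilt}}\label{app:A}

Put $\gamma=\gamma_3(6kt)$. Steps 1 and 2 do not use $\Var W=1$. Since $\beta(6kt)\le1$ and $i\in A_i$, we have $\E e^{12t\xi_i}<\infty$ for all $i$. Thus Theorem~\ref{thm:kernel} applies, and $\E e^{2t|W|}<\infty$ by Lemma~\ref{lem:int}.

\medskip\noindent\emph{Step 1. Removing a neighborhood.} We claim that
\begin{equation}\label{remove}
\E e^{tW^{(i)}}\le2M(t)\qquad\text{for all } i\in\J .
\end{equation}
Let $\psi(r)=e^{tr}-1$ and $u=\max_id^{-1}\sum_{j\in A_i}\E_t\psi(\xi_j)$, which is finite by the Cauchy--Schwarz inequality. By \eqref{jensen}, $\E_t\psi(T_i)\le u$. Therefore
\[
\E e^{tW^{(i)}}\le M(t)\,\E_te^{tT_i}\le(1+u)M(t).
\]
If $T_j\le2\xi_j$, then $\psi(\xi_j)e^{tW}\le(e^{3t\xi_j}-1)e^{tW^{(j)}}$, and the two factors on the right are independent. If $T_j>2\xi_j$, then $\psi(\xi_j)\le\psi(T_j)/2$. Hence
\[
\E_t\psi(\xi_j)\le(1+u)\,\E\{e^{3t\xi_j}-1\}+u/2 .
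\]
By convexity, $\beta(3t)\le\beta(12t)/4\le1/4$. Summing over $j\in A_i$ and dividing by $d$ gives $u\le(1+u)/4+u/2$. So $u\le1$, which proves \eqref{remove}.

\medskip\noindent\emph{Step 2. The tilted Stein identity.}
For measurable $h\ge0$, put
\[
\|h\|_*=\max_V\,\sup_{u\in\mathbb R}\frac{\E\{e^{tV}h(V+u)\}}{\E e^{tV}}\le\|h\|_\infty ,
\]
where $V$ ranges over $W$ and all the $W^{(i)}$. For such $V$ and $r\ge0$, \eqref{remove} gives
\[
\int e^{ty}h(y)\,\IP(|y-V|\le r)\,dy=\int_{-r}^r\E\bigl\{e^{t(V+u)}h(V+u)\bigr\}\,du\le4re^{tr}M(t)\|h\|_* .
\]
Conditioning on $\xi_i$ in \eqref{Kbound} and taking $r=B\xi_i$, we obtain
\begin{equation}\label{tiltK}
\frac1{M(t)}\int e^{ty}h(y)|K_m(y)|\,dy\le C\gamma_{m+1}(Bt)\|h\|_* .
\end{equation}
Since $B+1\le6k$, we have
\begin{equation}\label{down}
t^{p-3}\gamma_p(Bt)\le(p-3)!\,\gamma\qquad\text{for } 3\le p\le k+1 .
\end{equation}
Together with $|\Gamma_p|\le C\gamma_p(0)$, this gives
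\begin{equation}\label{var}
|\Lambda''(t)-\Var W|\le Ct\gamma .
\end{equation}

Let $f$ be bounded, with a bounded Lipschitz derivative and $|f''|\le h$ almost everywhere. Define $G_0(y)=e^{ty}f(y)$ and $G_m(y)=e^{ty}\{t^mf(y)+mt^{m-1}f'(y)\}$ for $m\ge1$. Then $G_0'=G_1$, and $G_m'=G_{m+1}+mt^{m-1}e^{ty}f''$ for $m\ge1$. Apply \eqref{id1} to $G_0$ and \eqref{id2} to $G_1,\dots,G_{k-1}$. Adding the results gives
\begin{multline*}
M(t)\,\E_t\bigl\{(W-\Lambda'(t))f(W)-\Lambda''(t)f'(W)\bigr\}\\
=\int G_kK_k+\sum_{m=1}^{k-1}mt^{m-1}\int e^{ty}f''(y)K_{m+1}(y)\,dy .
\end{multline*}
By \eqref{tiltK}, \eqref{down} and $t^{k-1}\le t^{k-2}+t^k$, we conclude that
\begin{equation}\label{stein}
\bigl|\E_t\{(W-\Lambda'(t))f(W)-\Lambda''(t)f'(W)\}\bigr|\le C\eta(\|f\|_\infty+\|f'\|_\infty)+C\gamma\|h\|_* .
\end{equation}

\medskip\noindent\emph{Step 3. Proofs of \eqref{t1}--\eqref{t3}.}
Inequality \eqref{t1} is \eqref{var}, provided $c_0$ is small. The hypotheses remain true when $t$ is replaced by $s\in[0,t]$. So \eqref{stein} with $f=1$ gives $|(\log M)'(s)-\Lambda'(s)|\le C\eta$, and integration yields \eqref{t2}.

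For \eqref{t3}, let $a=\Lambda'(t)$ and $f(w)=(w-a)\{1+(w-a)^2\}^{-1/2}$. Then $|f|,|f'|,|f''|\le1$ and $(w-a)f(w)\ge|w-a|-1$, so \eqref{stein} gives the claim.

\medskip\noindent\emph{Step 4. Proof of \eqref{t4}.}
We use a recursion over deleted neighborhoods, in the tradition of \citet{Bo84}. The Stein solution is smoothed as in \citet{Ja26}.

For $S\subset\J$, replace $X_j$ by $0$ for all $j\in\bigcup_{i\in S}A_i$. The new field satisfies \LD{} and \eqref{weights} with the same neighborhoods and weights, and $\beta$ and $\gamma_p$ do not increase. So Steps 1 and 2 apply to it, with the same $\gamma$ and $\eta$. Denote its sum by $W^S$, its tilted measure by $\IP_t^S$, and its values of $\Lambda'(t)$ and $\Lambda''(t)$ by $a_S$ and $v_S$.

Let $\ell=\lfloor\gamma^{-1/3}/2\rfloor$. By \eqref{jensen}, $\E T_i^3\le\gamma$. Thus $\|W-W^S\|_2\le|S|\gamma^{1/3}\le\frac12$ for $|S|\le\ell$. By \eqref{var}, $v_S\in[\frac15,3]$ for these $S$ if $c_0$ is small. For $0\le l\le\ell$, define
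\[
\Theta_l=\max_{|S|\le l}\,\sup_z\bigl|\IP_t^S(W^S\le z)-\Phi_{a_S,v_S}(z)\bigr| .
\]

Fix $l<\ell$, a set $S$ with $|S|\le l$, $z\in\mathbb R$ and $\epsilon>0$. Write $a=a_S$ and $v=v_S$. Let $F$ be the bounded solution of
\[
vF'(w)-(w-a)F(w)=\1(w\le z)-\Phi_{a,v}(z).
\]
By \citet[Lemma 2.3]{CGS11} and scaling, $|F|\le v^{-1/2}$, $|F'|\le v^{-1}$, and $(w-a)F(w)$ is increasing with values in $[-1,1]$. Hence the total variation measure $\nu$ of $F'$ has mass at most $3/v$.

Put $f(w)=\epsilon^{-1}\int_0^\epsilon F(w+y)\,dy$. Then $|f|,|f'|\le C$, the function $f'$ is Lipschitz, and almost everywhere
\[
|f''(w)|\le h(w):=\epsilon^{-1}\nu([w,w+\epsilon]).
\]
For the field with sum $W^S$, the variables $V$ in $\|\cdot\|_*$ are $W^S$ and the $W^{S\cup\{i\}}$. Under its own tilt, each of them gives mass at most $C\epsilon+2\Theta_{l+1}$ to any closed interval of length $\epsilon$. By Fubini's theorem, $\|h\|_*\le C(1+\Theta_{l+1}/\epsilon)$. Moreover,
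\[
vf'(w)-(w-a)f(w)=\frac1\epsilon\int_0^\epsilon\bigl\{\1(w+y\le z)-\Phi_{a,v}(z)+yF(w+y)\bigr\}\,dy .
\]
Let $p(z)=\epsilon^{-1}\int_0^\epsilon\IP_t^S(W^S+y\le z)\,dy$. Since $\gamma\le\eta$, \eqref{stein} gives
\[
|p(z)-\Phi_{a,v}(z)|\le C(\epsilon+\eta)+C_2\gamma\,\Theta_{l+1}/\epsilon ,
\]
where $C_2$ depends only on $k$.

Now $p(z)\le\IP_t^S(W^S\le z)\le p(z+\epsilon)$, and $\Phi_{a,v}$ has density at most $1$. Choosing $\epsilon=2C_2\gamma$, we obtain
\[
\Theta_l\le C\eta+\tfrac12\Theta_{l+1}\qquad\text{for } 0\le l<\ell .
\]
As $\Theta_\ell\le1$ and $2^{-\ell}\le C\gamma$, iteration gives $\Theta_0\le C\eta$. This is \eqref{t4}. \qed

\section{Proof of Lemma \ref{lem:zero}}\label{app:B}

We use a polymer expansion and the criterion of \citet{KP86}. For bounded summands this is a known route; see, for example, \citet[Lemma 49]{WH26}. Unbounded summands produce a product of degrees, which we control by counting spanning trees.

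Let $|z|\le R$, $Y_i=e^{zX_i}-1$ and $\epsilon_i=v_i/\tau^2\le1$. For $S\subset\J$, let $\pi(S)=\E\prod_{i\in S}Y_i$, and for $i\in S$ let $p_i=p_i(S)=|N_i\cap S|\le D$. A \emph{polymer} is a nonempty connected subset of $\J$.

\medskip\noindent\emph{Step 1. The weight of a polymer.}
We apply H\"older's inequality along a fractional cover, as in \citet{Ja04}. The cover comes from the random ordering used for the Caro--Wei bound.

Order a nonempty set $S$ uniformly at random, and let $H$ be the set of vertices that precede all their neighbors in $S$. Then $\IP(i\in H)=1/p_i$. As $H$ is nonempty, $\sum_{i\in S}1/p_i\ge1$. Every possible value $h$ of $H$ spans no edge, so the variables $(X_i)_{i\in h}$ are independent. Hence
\begin{equation}\label{holder}
\E\prod_{i\in S}|Y_i|=\E\prod_h\Bigl(\prod_{i\in h}|Y_i|^{p_i}\Bigr)^{\IP(H=h)}\le\prod_{i\in S}\bigl(\E|Y_i|^{p_i}\bigr)^{1/p_i}.
\end{equation}
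The same argument with $e^{2R|X_i|}$ in place of $Y_i$ shows that $\E\exp(2R\sum_i|X_i|)<\infty$. So $M$ and all the $\pi(S)$ are analytic in a neighborhood of the disc.

For an integer $2\le p\le D$ we have $p|z|\tau\le\frac12$ and $2\,p!\le p^p$. Using $|Y_i|\le|zX_i|e^{|zX_i|}$ and \eqref{bern}, we get
\[
\E|Y_i|^p\le\epsilon_i(|z|\tau)^p\sum_{l\ge0}\frac{(p+l)!}{l!}(p|z|\tau)^l\le\epsilon_i(|z|\tau)^p\,p!\,2^{p+1}\le\epsilon_i(2p|z|\tau)^p .
\]
In a polymer with at least two vertices, all $p_i\ge2$. Since $\sum_i1/p_i\ge1$ and $\epsilon_i\le1$, \eqref{holder} gives
\begin{equation}\label{poly}
|\pi(S)|\le(2R\tau)^{|S|}\Bigl(\max_{i\in S}\epsilon_i\Bigr)\prod_{i\in S}p_i .
\end{equation}
This also holds for singletons, because $|\E Y_i|\le\epsilon_i\sum_{p\ge2}(R\tau)^p$.

\medskip\noindent\emph{Step 2. Summing over polymers.}
Let $S$ be a polymer with $m$ vertices and $\mathrm{st}(S)$ spanning trees. The product $\prod_{i\in S}p_i$ counts the maps $f:S\to S$ with $f(i)\in N_i$ for all $i$. We compare such maps with trees, as in \citet{Al90}.

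Each component of the directed graph $i\to f(i)$ contains exactly one cycle, possibly a loop. Choose a root on each cycle and delete the arc leaving it. What remains is a spanning forest of $S$. The map $f$ is determined by this forest, the roots and their images. If the components have sizes $m_1,m_2,\dots$, the roots and their images can be chosen in at most $\prod_jm_j^2\le4^m$ ways. Every spanning forest lies in a spanning tree, so there are at most $2^m\,\mathrm{st}(S)$ forests. Hence $\prod_{i\in S}p_i\le8^m\,\mathrm{st}(S)$.

There are at most $4^{m-1}$ rooted plane trees with $m$ vertices. So at most $(4D)^{m-1}$ subtrees of the graph have $m$ vertices and contain a given vertex $j$. Summing over polymers, we get
\[
\sum_{S\ni j}(2eR\tau)^{|S|}\prod_{i\in S}p_i(S)\le\frac1D\sum_{m\ge1}(64eDR\tau)^m=\frac1D .
\]
Put $\alpha(S)=|\pi(S)|e^{|S|}$. Write $S'\sim S$ if the two polymers intersect or are joined by an edge. Such an $S'$ contains one of the at most $D|S|$ vertices of $\bigcup_{i\in S}N_i$. By \eqref{poly},
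\begin{equation}\label{KP}
\sum_{S'\sim S}\alpha(S')\le|S|,\qquad\sum_S\alpha(S)\le\frac1D\sum_{j\in\J}\epsilon_j .
\end{equation}

\medskip\noindent\emph{Step 3. Absence of zeros.}
We include the standard induction, which follows \citet{Do96}. For a family $\mathcal P$ of polymers, let $Z(\mathcal P)$ be the sum of $\prod\pi(S)$ over all subfamilies in which no two members are related by $\sim$. Expanding $\prod_i(1+Y_i)$ and factoring over connected components shows that $M(z)=Z(\mathcal P)$ when $\mathcal P$ contains all polymers.

We prove by induction on $|\mathcal P|$ that $Z(\mathcal P)\ne0$ and that, for $S\in\mathcal P$,
\begin{equation}\label{ind}
\Bigl|\frac{Z(\mathcal P)}{Z(\mathcal P\setminus\{S\})}-1\Bigr|\le1-e^{-\alpha(S)} .
\end{equation}
Note that \eqref{ind} bounds the modulus of the principal logarithm of this ratio by $\alpha(S)$. Let $\mathcal P_S=\{S'\in\mathcal P:S'\not\sim S\}$. Then
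\[
Z(\mathcal P)=Z(\mathcal P\setminus\{S\})+\pi(S)Z(\mathcal P_S).
\]
Remove the polymers $S'\sim S$ other than $S$ one at a time. The induction hypothesis and \eqref{KP} give
\[
\Bigl|\frac{\pi(S)Z(\mathcal P_S)}{Z(\mathcal P\setminus\{S\})}\Bigr|\le|\pi(S)|e^{|S|-\alpha(S)}=\alpha(S)e^{-\alpha(S)}\le1-e^{-\alpha(S)} .
\]
This proves \eqref{ind}, and hence $Z(\mathcal P)\ne0$.

Finally, remove all polymers in a fixed order and add the principal logarithms of the successive ratios. The sum is an analytic logarithm of $M(z)$ that vanishes at zero. By \eqref{KP}, its modulus is at most $\sum_S\alpha(S)\le\sum_iv_i/(D\tau^2)$. \qed

\end{document}
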